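\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\br}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\begin{document}

\title{\bfseries Trivalent Cross Product Bialgebras\\
\large A Proof without Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bespalov and Drabant characterized the trivalent cross product bialgebras in a
braided category by Hopf data, by injections and projections, and by
idempotents. We give a short and self-contained proof of their theorem. The
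axioms of a Hopf datum are identified with the bialgebra axioms, read on the
two tensor factors. If one (co-)action is trivial, two applications of the
universal property of the cross coproduct show that the multiplication is a
coalgebra morphism. Its associativity is then a consequence. No recursion
operator and no graphical calculation is needed.
\end{abstract}

\section*{Introduction}

Radford's biproducts \cite{Rad85} and Majid's double cross products and bicross
products \cite{Maj90} are bialgebra structures on a tensor product
$B=B_1\ot B_2$, built from actions and coactions of the factors on each other.
They are instances of the cross product bialgebras of Bespalov and Drabant
\cite{BD99}, which were found independently over a field in \cite{CIMZ00}.
A Hopf datum in the sense of \cite{BD99} consists of two actions and two
coactions subject to a list of identities. It is trivalent if one of these four
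morphisms is trivial. The main theorem of that article
\cite[2.15 and 2.16]{BD99} states that, in any braided category, a trivalent
Hopf datum makes $B$ a bialgebra, and that the bialgebras so obtained can be
recognized by injections and projections or by a pair of idempotents.

The difficulty lies in the first assertion. Its original proof has three
stages. A graphical calculation shows that $B$ is associative, and dually
coassociative. Two larger ones show that both sides of the bialgebra axiom are
fixed by a certain operator $\Phi$ on $\End(B\ot B)$. Finally, for trivalent
data, $\Phi^2(f)$ is found to depend on a single component of $f$, in which the
two sides agree. The closest later work is that of Bulacu, Caenepeel and
Torrecillas \cite{BCT13}. They start from a cross product which is already an
algebra and a coalgebra, give necessary and sufficient conditions for it to be
a bialgebra (Theorems 4.6 and 5.4), and specialize these to smash cross
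products, where one action is trivial (Theorem 6.4). In the form recalled
recently by Li \cite[Section 2]{Li26}, their general criterion adds one of four
equivalent identities to the axioms of a Hopf datum.

We reverse the usual order and prove associativity last. A Hopf datum turns out
to be a multiplication and a comultiplication on $B$ which obey the bialgebra
axioms after restriction and projection to the factors. Suppose that the
coaction on $B_1$ is trivial. Then $B_1$ is a bialgebra, $B$ is a free
$B_1$-module, and coassociativity can be read off on the generators. Now a
morphism from a coalgebra into $B$ is comultiplicative as soon as it is so
after projection to the factors. This applies first to the multiplication by
$B_1$ from the right and then to the whole multiplication. The two triple
products are therefore coalgebra morphisms with the same projections, and so
they coincide. Thus the operator $\Phi$, the additional identities and the
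separate verification of associativity all drop out.

The ingredients are known. Our Lemma \ref{test} is the universal property of
the cross coproduct \cite[Proposition 3.8]{CIMZ00}. The idea of regarding a
bialgebra as a module coalgebra over a subbialgebra is familiar from
\cite{Rad85} and from the theory of weak projections \cite{Sch00,AMS07}. The
axioms of a Hopf datum were extracted from the bialgebra axioms by means of
units and counits in \cite[Proposition 2.7]{BD99}, and the passage to
injections, projections and idempotents follows \cite[Proposition 2.2]{BD99}.
Our contribution is to read this extraction as an equivalence, and to use it in
the proof of Theorem \ref{bialg}. Whatever we need from these sources is proved
below.

\medskip\noindent
Section \ref{prelim} fixes the notation. In Section \ref{main} we define cross
product bialgebras and Hopf data, translate between the two, and prove the
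theorem. Section \ref{concl} comments on the scope of the argument.

\section{Preliminaries}\label{prelim}

Throughout, $\C$ is a braided category \cite{JS93} with braiding $\Psi$. As in
\cite{BD99} we take it to be strict and assume that idempotents split.
Composition is written by juxtaposition, and $1$ denotes any identity morphism.
Two elementary facts are taken for granted \cite{Maj94}. The coalgebras in $\C$
form a monoidal category, with
$\Delta_{C\ot D}=(1\ot\Psi\ot1)(\Delta_C\ot\Delta_D)$. The left modules over a
bialgebra in $\C$ form a monoidal category, with the diagonal action on tensor
products.

For $h:U\to U_1\ot U_2$, $h':V\to V_1\ot V_2$ and $f_j:U_j\ot V_j\to W_j$ we
abbreviate
\[
\br{h}{h'}{f_1}{f_2}:=(f_1\ot f_2)(1\ot\Psi_{U_2,V_1}\ot1)(h\ot h').
\]
By naturality of $\Psi$, morphisms on the four inner strands may be moved from
one row to the other:
\begin{equation}\label{slide}
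\br{(e_1\ot e_2)h}{(e_1'\ot e_2')h'}{f_1}{f_2}
=\br{h}{h'}{f_1(e_1\ot e_1')}{f_2(e_2\ot e_2')}.
\end{equation}

Let $m:Y\ot Y\to Y$ be a multiplication, not necessarily associative. For
morphisms $x,y$ into $Y$ and $u,v$ into $Y\ot Y$, with arbitrary domains, we put
\[
x\cdot y:=m(x\ot y),\qquad u\cdot v:=\br uvmm .
\]
The domain of a product is the tensor product of the domains. In this notation
the bialgebra axiom is $\Delta m=\Delta\cdot\Delta$. If $\Psi_n$ braids the
factors $n$ and $n+1$ of $Y^{\ot6}$ and
$\beta:=\Psi_3\Psi_2\Psi_4=\Psi_3\Psi_4\Psi_2$, then naturality gives
\begin{equation}\label{triple}
\begin{split}
(u\cdot v)\cdot w&=\big(m(m\ot1)\big)^{\ot2}\,\beta\,(u\ot v\ot w),\\
u\cdot(v\cdot w)&=\big(m(1\ot m)\big)^{\ot2}\,\beta\,(u\ot v\ot w).
\end{split}
\end{equation}

Reversing all arrows, or reversing all tensor products, turns $\C$ into another
braided category, in both cases with $\Psi_{V,U}$ as the braiding of $U$ with
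$V$. The first operation exchanges the rows of a bracket and the second
exchanges its columns. Both take bialgebras to bialgebras.

\section{Cross Product Bialgebras and Hopf Data}\label{main}

We first collect the properties of a cross product which do not depend on
(co-)associativity. Then we express Hopf data in these terms and treat the
trivalent case.

\subsection{Cross Product Bialgebras}

For $j=1,2$ let $B_j$ be an algebra $(B_j,m_j,\eta_j)$ and a coalgebra
$(B_j,\Delta_j,\eps_j)$ with $\eps_j\eta_j=1$, and let $B:=B_1\ot B_2$. A pair
$\varphi$ of morphisms $\varphi_{1,2}:B_1\ot B_2\to B_2\ot B_1$ and
$\varphi_{2,1}:B_2\ot B_1\to B_1\ot B_2$ defines on $B$ the morphisms
\begin{equation}\label{cross}
\begin{aligned}
m&=(m_1\ot m_2)(1\ot\varphi_{2,1}\ot1),&\qquad\eta&=\eta_1\ot\eta_2,\\
\Delta&=(1\ot\varphi_{1,2}\ot1)(\Delta_1\ot\Delta_2),&\eps&=\eps_1\ot\eps_2 .
\end{aligned}
\end{equation}
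The injections $i_1=1\ot\eta_2$, $i_2=\eta_1\ot1$ and the projections
$p_1=1\ot\eps_2$, $p_2=\eps_1\ot1$ satisfy $p_ji_j=1$, and
$p_ki_j=\eta_k\eps_j$ for $k\ne j$.

\begin{definition}
If \eqref{cross} is a bialgebra structure, $B$ is called a \emph{cross product
bialgebra}. It is \emph{trivalent} if one of $i_1,i_2,p_1,p_2$ is a morphism of
both algebras and coalgebras.
\end{definition}

We use the two symmetries pointed out in \cite{BD99}. \emph{Duality} reverses
arrows and exchanges $m_j\leftrightarrow\Delta_j$,
$\eta_j\leftrightarrow\eps_j$, $i_j\leftrightarrow p_j$ and
$\varphi_{1,2}\leftrightarrow\varphi_{2,1}$. \emph{Reflection} reverses tensor
products and exchanges $B_1$ with $B_2$. It fixes $\varphi_{1,2}$ and
$\varphi_{2,1}$.

Call $\varphi$ \emph{normalized} if the identities
\begin{equation}\label{norm}
\varphi_{2,1}(\eta_2\ot1)=i_1,\qquad
\eps\varphi_{2,1}=\eps_2\ot\eps_1,\qquad
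\eps_1m_1=\eps_1\ot\eps_1
\end{equation}
and their images under the symmetries hold. The first identity and its
reflection give $m(i_1\ot1)=m_1\ot1$ and $m(1\ot i_2)=1\ot m_2$. Hence, for all
$x,y$ with values in $B$,
\begin{gather}
(i_1\cdot x)\cdot y=i_1\cdot(x\cdot y),\qquad
(x\cdot y)\cdot i_2=x\cdot(y\cdot i_2),\label{outer}\\
i_1\cdot i_2=1,\qquad i_j\cdot i_j=i_jm_j,\qquad
i_2\cdot i_1=\varphi_{2,1},\label{inj}
\end{gather}
and dually
\begin{equation}\label{proj}
(p_1\ot p_2)\Delta=1,\qquad (p_j\ot p_j)\Delta=\Delta_jp_j,\qquad
(p_2\ot p_1)\Delta=\varphi_{1,2}.
\end{equation}
Normalization amounts to the bialgebra axioms which involve $\eta$ or $\eps$.
Indeed, $m(\eta\ot1)=(1\ot m_2)(\varphi_{2,1}(\eta_2\ot1)\ot1)$, so the first
identity in \eqref{norm} says that $\eta$ is a left unit. If $\eta$ is a unit,
then by \eqref{cross} and \eqref{inj} the other two and their reflections say
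that $\eps m=\eps\ot\eps$. The rest is dual.

For $x,y:U\to B$ we write $x\equiv y$ if $p_sx=p_sy$ for $s=1,2$. For
$u,v:U\to B\ot B$ we write $u\equiv v$ if $(p_s\ot p_t)u=(p_s\ot p_t)v$ for all
$s,t\in\{1,2\}$. These equivalence relations are preserved by precomposition.
They are weaker than equality, but they suffice for coalgebra morphisms.

\begin{lemma}\label{test}
Let $\varphi$ be normalized, let $C$ be a coalgebra, and let $f:C\to B$ satisfy
$\Delta f\equiv(f\ot f)\Delta_C$. Then $\Delta f=(f\ot f)\Delta_C$, and $f$ is
determined by $p_1f$ and $p_2f$.
\end{lemma}

\begin{proof}
Put $f_j=p_jf$ and $g*h=(g\ot h)\Delta_C$. The operation $*$ is associative. By
\eqref{proj} the hypothesis reads
\[
f=f_1*f_2,\qquad \Delta_jf_j=f_j*f_j,\qquad \varphi_{1,2}f=f_2*f_1 .
\]
The first equation is the second claim, and together they give
\[
\Delta f=(1\ot\varphi_{1,2}\ot1)(f_1*f_1*f_2*f_2)=f_1*f_2*f_1*f_2=f*f.\qedhere
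\]
\end{proof}

\subsection{Hopf Data}

Consider morphisms $\mu_l:B_2\ot B_1\to B_1$, $\mu_r:B_2\ot B_1\to B_2$,
$\nu_l:B_1\to B_2\ot B_1$ and $\nu_r:B_2\to B_2\ot B_1$. From them we form
\begin{align*}
\alpha_1&=m_1(1\ot\mu_l):B\ot B_1\to B_1,&
\delta_1&=(1\ot\nu_l)\Delta_1:B_1\to B\ot B_1,\\
\alpha_2&=m_2(\mu_r\ot1):B_2\ot B\to B_2,&
\delta_2&=(\nu_r\ot1)\Delta_2:B_2\to B_2\ot B,
\end{align*}
and the pair $\phi$ given by
\[
\phi_{2,1}=\br{\Delta_2}{\Delta_1}{\mu_l}{\mu_r},\qquad
\phi_{1,2}=\br{\nu_l}{\nu_r}{m_2}{m_1}.
\]
Duality exchanges $\mu\leftrightarrow\nu$ and $\alpha\leftrightarrow\delta$,
and reflection exchanges $l\leftrightarrow r$.

\begin{definition}\label{datum}
The tuple $(B_1,B_2,\mu_l,\nu_l,\mu_r,\nu_r)$ is a \emph{Hopf datum} if the
following identities and their images under the symmetries hold.
\begin{gather}
\begin{gathered}
\eps_1m_1=\eps_1\ot\eps_1,\qquad \eps_1\mu_l=\eps_2\ot\eps_1,\\
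\mu_l(\eta_2\ot1)=1,\qquad \mu_l(1\ot\eta_1)=\eta_1\eps_2,
\end{gathered}\tag{H0}\\[4pt]
\mu_l(m_2\ot1)=\mu_l(1\ot\mu_l),\qquad
\mu_l(1\ot m_1)=\alpha_1(\phi_{2,1}\ot1),\tag{H1}\\[4pt]
\begin{gathered}
\Delta_1m_1=\br{\delta_1}{\Delta_1}{\alpha_1}{m_1},\qquad
\Delta_1\mu_l=\br{\delta_2}{\Delta_1}{\mu_l}{\alpha_1},\\
\phi_{1,2}\phi_{2,1}=\br{\delta_2}{\delta_1}{\alpha_2}{\alpha_1}.
\end{gathered}\tag{H2}
\end{gather}
It is \emph{trivalent} if one of its (co-)actions is trivial, that is, if
$\mu_l=\eps_2\ot1$ or $\mu_r=1\ot\eps_1$ or $\nu_l=\eta_2\ot1$ or
$\nu_r=1\ot\eta_1$.
\end{definition}

This is \cite[Definition 2.5]{BD99} with the diagrams written as brackets. The
labels (H0)--(H2) will include the images under the symmetries. Thus (H0) and
(H1) comprise the conditions on units and counits, the (co-)module axioms, and
the module-algebra and comodule-coalgebra compatibilities. The three formulas
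in (H2) generate seven identities. The first gives the two algebra-coalgebra
compatibilities, the second gives the four module-coalgebra and
comodule-algebra compatibilities, and the third is the module-comodule
compatibility.

The next proposition replaces this list by weak forms of the three bialgebra
axioms. It will serve for both directions of the main theorem.

\begin{proposition}\label{dict}
Setting $\varphi=\phi$ defines a bijection from the Hopf data on $B_1,B_2$ to
the normalized pairs $\varphi$ which satisfy, for all $j,k\in\{1,2\}$,
\begin{align}
m(m\ot1)&\equiv m(1\ot m),\tag{L1}\\
(\Delta\ot1)\Delta i_j&=(1\ot\Delta)\Delta i_j,\tag{L2}\\
\Delta(i_j\cdot i_k)&\equiv\Delta i_j\cdot\Delta i_k.\tag{L3}
\end{align}
Its inverse is given by
\begin{equation}\label{act}
\mu_l=p_1\varphi_{2,1},\quad \mu_r=p_2\varphi_{2,1},\quad
\nu_l=\varphi_{1,2}i_1,\quad \nu_r=\varphi_{1,2}i_2 .
\end{equation}
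Every such pair satisfies $\Delta=\Delta i_1\cdot\Delta i_2$.
\end{proposition}

\begin{proof}
If (H0) holds, then
\[
p_1\phi_{2,1}=\br{\Delta_2}{\Delta_1}{\mu_l}{\eps_2\ot\eps_1}=\mu_l,\qquad
\phi_{2,1}(\eta_2\ot1)=(1\ot\eta_2\eps_1)\Delta_1=i_1,
\]
and $\eps\phi_{2,1}=\eps_1\mu_l=\eps_2\ot\eps_1$. By symmetry $\phi$ is
normalized and \eqref{act} returns the given (co-)actions. Conversely, for a
normalized $\varphi$ the morphisms \eqref{act} satisfy (H0), by \eqref{norm}
and the formulas for $p_ki_j$. So we fix a normalized $\varphi$ with its
(co-)actions \eqref{act}, and must show that (L1)--(L3) hold if and only if
$\varphi=\phi$ and (H1), (H2) hold. From \eqref{cross} we read off
\begin{equation}\label{comp}
\begin{aligned}
p_1m&=\alpha_1(1\ot p_1),&\qquad \Delta i_1&=(1\ot i_1)\delta_1,\\
p_2m&=\alpha_2(p_2\ot1),& \Delta i_2&=(i_2\ot1)\delta_2 .
\end{aligned}
\end{equation}

\emph{Condition} (L3). It consists of the sixteen equations
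\[
(jk|st):\qquad
(p_s\ot p_t)\Delta(i_j\cdot i_k)=\br{\Delta i_j}{\Delta i_k}{p_sm}{p_tm}.
\]
Duality takes $(jk|st)$ to $(st|jk)$. Reflection exchanges the index pairs $11$
and $22$ and fixes $12$ and $21$. By \eqref{comp} and \eqref{slide},
\[
\Delta i_1\cdot\Delta i_2=\br{\delta_1}{\delta_2}{1\ot m_2}{m_1\ot1}
=(1\ot\phi_{1,2}\ot1)(\Delta_1\ot\Delta_2).
\]
Hence $(12|21)$ says $\varphi_{1,2}=\phi_{1,2}$. This in turn gives
$\Delta=\Delta i_1\cdot\Delta i_2$, and so all the equations $(12|st)$. Dually,
the equations $(jk|12)$ together say $\varphi_{2,1}=\phi_{2,1}$.

The other nine equations form four orbits under the symmetries. We evaluate the
left hand sides by \eqref{inj} and \eqref{proj}, and the right hand sides by
\eqref{comp} and \eqref{slide}. Using $\alpha_1(i_1\ot1)=m_1$ and
$\alpha_1(i_2\ot1)=\mu_l$, three representatives become
\begin{align*}
(11|11):&&\Delta_1m_1
 &=\br{(1\ot i_1)\delta_1}{\Delta_1}{\alpha_1}{\alpha_1}
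  =\br{\delta_1}{\Delta_1}{\alpha_1}{m_1},\\
(21|11):&&\Delta_1\mu_l
 &=\br{(i_2\ot1)\delta_2}{\Delta_1}{\alpha_1}{\alpha_1}
  =\br{\delta_2}{\Delta_1}{\mu_l}{\alpha_1},\\
(21|21):&&\varphi_{1,2}\varphi_{2,1}
 &=\br{(i_2\ot1)\delta_2}{(1\ot i_1)\delta_1}
      {\alpha_2(p_2\ot1)}{\alpha_1(1\ot p_1)}
  =\br{\delta_2}{\delta_1}{\alpha_2}{\alpha_1}.
\end{align*}
The fourth, $(22|11)$, always holds. Indeed,
$(p_1\ot p_1)\Delta i_2=(\eta_1\ot\eta_1)\eps_2$ and
$\alpha_1(1\ot\eta_1)=p_1$, so both of its sides are
$(\eta_1\ot\eta_1)(\eps_2\ot\eps_2)$. Thus (L3) is equivalent to $\varphi=\phi$
together with (H2).

\emph{Conditions} (L1) \emph{and} (L2). We may now assume $\varphi=\phi$. By
\eqref{comp}, the $p_1$-component of (L1) says
$\alpha_1(m\ot1)=\alpha_1(1\ot\alpha_1)$. The two sides are obtained by
applying the injective operation $F\mapsto m_1(1\ot F)$ to the two sides of
\[
m_1\big(1\ot\mu_l(m_2\ot1)\big)(\phi_{2,1}\ot1\ot1)=\mu_l(1\ot\alpha_1),
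\]
an equation on $B_2\ot B_1\ot B_2\ot B_1$. Inserting $\eta_1$ in the second
factor, or $\eta_2$ in the third, gives the two identities displayed in (H1).
Conversely, these identities turn both sides into
$\alpha_1(\phi_{2,1}\ot\mu_l)$. The $p_2$-component of (L1) is the reflected
statement, and (L2) is dual to (L1). So (L1) and (L2) together are equivalent
to (H1).
\end{proof}

\subsection{Trivalent Hopf Data}

By \eqref{inj} and \eqref{proj}, the $i_j$ preserve multiplication and unit,
and the $p_j$ preserve comultiplication and counit. If $\nu_l$ is trivial, then
$\delta_1=(i_1\ot1)\Delta_1$, and \eqref{comp} gives
$\Delta i_1=(i_1\ot i_1)\Delta_1$. Conversely, applying $p_2\ot p_1$ to the
last equation gives $\nu_l=\eta_2\ot1$. Since $\eps i_1=\eps_1$ in any case, we
have
\begin{equation}\label{triv}
\nu_l\text{ is trivial}\iff i_1\text{ preserves comultiplication and counit}.
\end{equation}
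The symmetries permute the four (co-)actions transitively. They yield the
corresponding statements for $(\nu_r,i_2)$, $(\mu_l,p_1)$ and $(\mu_r,p_2)$.

\begin{theorem}\label{bialg}
For every trivalent Hopf datum, the structure \eqref{cross} with
$\varphi=\phi$ makes $B$ a trivalent cross product bialgebra.
\end{theorem}

\begin{proof}
By symmetry we may assume that $\nu_l$ is trivial. Write $a=i_1$ and $b=i_2$.
From \eqref{inj}, Proposition \ref{dict} and \eqref{triv} we know that
\[
a\cdot b=1,\qquad \Delta a\cdot\Delta b=\Delta,\qquad
\Delta a=(a\ot a)\Delta_1 .
\]
The axioms involving $\eta$ or $\eps$ hold because $\phi$ is normalized. By
(L1) and \eqref{triple}, all $u,v,w$ with values in $B\ot B$ satisfy
\begin{equation}\label{weak}
(u\cdot v)\cdot w\equiv u\cdot(v\cdot w).
\end{equation}

\emph{Step 1: $\Delta$ is coassociative.}
Since $\delta_1=(i_1\ot1)\Delta_1$, the first identity in (H2) says that $B_1$
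is a bialgebra. Under multiplication by $a$, the object $B$ is the free left
$B_1$-module generated by $b:B_2\to B$. The diagonal action on $B\ot B$ is
multiplication by $\Delta a$. Hence $\Delta=\Delta a\cdot\Delta b$ is the module
morphism which extends $\Delta b$. In particular, for all $y$,
\begin{equation}\label{lin}
\Delta(a\cdot y)=\Delta a\cdot\Delta y .
\end{equation}
Now $(\Delta\ot1)\Delta$ and $(1\ot\Delta)\Delta$ are module morphisms, and they
agree on $b$ by (L2). So they are equal, and $B$ is a coalgebra.

\emph{Step 2: multiplication by $B_1$ from the right is comultiplicative.}
The projections $p_1$ and $p_2$ are module morphisms onto the regular module
$B_1$ and the trivial module $B_2$. So are their tensor products, and therefore
$u\equiv v$ implies $\Delta a\cdot u\equiv\Delta a\cdot v$. For $c\in\{a,b\}$ we
obtain from \eqref{outer}, \eqref{lin}, (L3) and \eqref{weak}
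\[
\Delta\big((a\cdot b)\cdot c\big)=\Delta a\cdot\Delta(b\cdot c)
\equiv\Delta a\cdot(\Delta b\cdot\Delta c)
\equiv(\Delta a\cdot\Delta b)\cdot\Delta c=\Delta\cdot\Delta c .
\]
As $a\cdot b=1$, precomposition shows that for every $x$ with values in $B$
\begin{equation}\label{gen}
\Delta(x\cdot c)\equiv\Delta x\cdot\Delta c\qquad(c=a,b).
\end{equation}
For $f=m(1\ot a)$ we have $\Delta\cdot\Delta a=(f\ot f)\Delta_{B\ot B_1}$,
because $\Delta a=(a\ot a)\Delta_1$. Hence Lemma \ref{test} applies to $f$, and
\eqref{gen} is an equality for $c=a$.

\emph{Step 3: $m$ is comultiplicative.}
By \eqref{outer}, \eqref{gen} for $c=b$, the equality just proved, and
\eqref{weak},
\begin{align*}
\Delta\big(x\cdot(a\cdot b)\big)=\Delta\big((x\cdot a)\cdot b\big)
&\equiv\Delta(x\cdot a)\cdot\Delta b\\
&=(\Delta x\cdot\Delta a)\cdot\Delta b
\equiv\Delta x\cdot(\Delta a\cdot\Delta b).
\end{align*}
For $x=1$ this reads
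$\Delta m\equiv\Delta\cdot\Delta=(m\ot m)\Delta_{B\ot B}$. Lemma \ref{test}
gives equality, which is the bialgebra axiom.

\emph{Step 4: $m$ is associative.}
By Step 3, both $m(m\ot1)$ and $m(1\ot m)$ are coalgebra morphisms
$B^{\ot3}\to B$. They have the same projections by (L1), so they are equal by
Lemma \ref{test}. Thus $B$ is a bialgebra, and it is trivalent by \eqref{triv}.
\end{proof}

We can now deduce the characterization \cite[Theorem 2.16]{BD99}.

\begin{theorem}[Bespalov--Drabant]\label{char}
The trivalent Hopf data on $B_1,B_2$ correspond bijectively to the trivalent
cross product bialgebra structures on $B_1\ot B_2$. For a bialgebra $A$ in
$\C$ the following conditions are equivalent.
\begin{enumerate}
\item[(1)] $A$ is isomorphic to the bialgebra of a trivalent Hopf datum.
\item[(2)] $A$ is isomorphic to a trivalent cross product bialgebra.
\item[(3)] For $j=1,2$ there are an object $B_j$ which is an algebra and a
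coalgebra, an algebra morphism $\iota_j:B_j\to A$ and a coalgebra morphism
$\pi_j:A\to B_j$ with $\pi_j\iota_j=1$, such that
\[
\theta=m_A(\iota_1\ot\iota_2)\quad\text{and}\quad
\theta'=(\pi_1\ot\pi_2)\Delta_A
\]
are mutually inverse, and one of $\iota_1,\iota_2,\pi_1,\pi_2$ is a morphism of
both algebras and coalgebras.
\item[(4)] There are idempotents $\Pi_1,\Pi_2\in\End(A)$ such that for $j=1,2$
\begin{align*}
\Pi_jm_A(\Pi_j\ot\Pi_j)&=m_A(\Pi_j\ot\Pi_j),&\Pi_j\eta_A&=\eta_A,\\
(\Pi_j\ot\Pi_j)\Delta_A\Pi_j&=(\Pi_j\ot\Pi_j)\Delta_A,&\eps_A\Pi_j&=\eps_A,
\end{align*}
the morphisms $\rho=m_A(\Pi_1\ot\Pi_2)$ and $\sigma=(\Pi_1\ot\Pi_2)\Delta_A$
split $\Pi_1\ot\Pi_2$, that is $\rho\sigma=1$ and $\sigma\rho=\Pi_1\ot\Pi_2$,
and one of $\Pi_1,\Pi_2$ is an algebra morphism or a coalgebra morphism.
\end{enumerate}
\end{theorem}

\begin{proof}
``(1) $\Leftrightarrow$ (2)'': The pair $\varphi$ of a cross product bialgebra
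is normalized, and it satisfies (L1)--(L3) because these are consequences of
the bialgebra axioms. By Proposition \ref{dict} it comes from a unique Hopf
datum. If the bialgebra is trivalent, so is the datum, by \eqref{triv} and its
symmetric versions. The converse is Theorem \ref{bialg}. This also proves the
first assertion.

``(2) $\Rightarrow$ (3)'': We may assume $A=B$. Take $\iota_j=i_j$ and
$\pi_j=p_j$. Then $\theta=\theta'=1$ by \eqref{inj} and \eqref{proj}.

``(3) $\Rightarrow$ (2)'': We have
$\eps_j\eta_j=\eps_j\pi_j\iota_j\eta_j=\eps_A\eta_A=1$. Define \eqref{cross} by
means of $\varphi_{2,1}=\theta'm_A(\iota_2\ot\iota_1)$ and
$\varphi_{1,2}=(\pi_2\ot\pi_1)\Delta_A\theta$. Forming products in the
associative algebra $A$, we find
\[
\theta m=(\iota_1\cdot\iota_1\cdot\iota_2\cdot\iota_2)(1\ot\varphi_{2,1}\ot1)
=\iota_1\cdot(\theta\varphi_{2,1})\cdot\iota_2
=\iota_1\cdot\iota_2\cdot\iota_1\cdot\iota_2=\theta\cdot\theta ,
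\]
and also $\theta\eta=\eta_A$ and $\theta i_j=\iota_j$. Dually, $\theta'$
preserves comultiplication and counit, and $p_j\theta'=\pi_j$. So $B$ is a
bialgebra, and $\theta$ is an isomorphism which identifies $i_j,p_j$ with
$\iota_j,\pi_j$. In particular $B$ is trivalent.

``(3) $\Leftrightarrow$ (4)'': Given (3), put $\Pi_j=\iota_j\pi_j$. The first
row of identities in (4) holds because $\iota_j$ is an algebra morphism, and
the second row is dual. Given (4), split $\Pi_j=\iota_j\pi_j$ through an object
$B_j$, and put $m_j=\pi_jm_A(\iota_j\ot\iota_j)$ and $\eta_j=\pi_j\eta_A$. The
first row gives $\iota_jm_j=m_A(\iota_j\ot\iota_j)$ and
$\iota_j\eta_j=\eta_A$. Since $\iota_j$ is monic, $B_j$ is an algebra and
$\iota_j$ is an algebra morphism. Dually, $B_j$ becomes a coalgebra and $\pi_j$
a coalgebra morphism. In either situation
\[
\rho\sigma=\theta\theta',\qquad
\sigma\rho=(\iota_1\ot\iota_2)\,\theta'\theta\,(\pi_1\ot\pi_2),
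\]
so $\rho$ and $\sigma$ split $\Pi_1\ot\Pi_2$ exactly when
$\theta'=\theta^{-1}$. Finally, $\iota_j$ is a monic algebra morphism, so
$\Pi_j$ is an algebra morphism if and only if $\pi_j$ is. Dually, $\Pi_j$ is a
coalgebra morphism if and only if $\iota_j$ is.
\end{proof}

\section{Conclusions and Outlook}\label{concl}

We have obtained the theorem of Bespalov and Drabant in its original
generality, with no assumption on antipodes, duals or linearity. The braiding
entered the calculations only through the naturality rules \eqref{slide} and
\eqref{triple} and the two monoidal categories recalled in Section
\ref{prelim}. Biproducts, double cross products and bicross products are
trivalent \cite[Corollary 2.17]{BD99}, so the four steps in the proof of
Theorem \ref{bialg} cover all of them.

The recursive Hopf data of \cite{BD99} do not occur in Theorem \ref{char}, and
we have not reproved the results about them. Nor do we decide whether every
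Hopf datum gives a bialgebra, a question left open in \cite{BD99} and recorded
in \cite{BCT13}. Proposition \ref{dict} holds without trivalence, and so
reduces this question to whether (L1)--(L3) imply the bialgebra axioms for
every normalized pair. Our argument needs $i_1$ to be comultiplicative in
Steps 1 and 2, and it does not extend to the general case as it stands.

\begin{thebibliography}{CIMZ00}

\bibitem[AM\c{S}07]{AMS07}
A.~Ardizzoni, C.~Menini and D.~\c{S}tefan,
\emph{Weak projections onto a braided Hopf algebra},
J. Algebra \textbf{318} (2007); arXiv:math/0610273.

\bibitem[BCT13]{BCT13}
D.~Bulacu, S.~Caenepeel and B.~Torrecillas,
\emph{On cross product Hopf algebras},
J. Algebra \textbf{377} (2013); arXiv:1109.1947.

\bibitem[BD99]{BD99}
Yu.~Bespalov and B.~Drabant,
\emph{Cross product bialgebras, Part I},
J. Algebra \textbf{219} (1999); arXiv:math/9802028.
Statements are numbered as in the arXiv version.

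\bibitem[CIMZ00]{CIMZ00}
S.~Caenepeel, B.~Ion, G.~Militaru and S.~Zhu,
\emph{The factorization problem and the smash biproduct of algebras and
coalgebras}, Algebr. Represent. Theory \textbf{3} (2000).
Statements are numbered as in the preprint \emph{Factorisation structures of
algebras and coalgebras}, arXiv:math/9809063.

\bibitem[JS93]{JS93}
A.~Joyal and R.~Street,
\emph{Braided tensor categories},
Adv. Math. \textbf{102} (1993).

\bibitem[Li26]{Li26}
K.~Li,
\emph{Characterization results on generalized smash biproduct Hopf algebras
over the partial dual construction}, arXiv:2609.39896.

\bibitem[Maj90]{Maj90}
S.~Majid,
\emph{Physics for algebraists: non-commutative and non-cocommutative Hopf
algebras by a bicrossproduct construction},
J. Algebra \textbf{130} (1990).

\bibitem[Maj94]{Maj94}
S.~Majid,
\emph{Algebras and Hopf algebras in braided categories},
in: Advances in Hopf Algebras, Lecture Notes in Pure and Appl. Math.
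\textbf{158}, Dekker, 1994.

\bibitem[Rad85]{Rad85}
D.~E.~Radford,
\emph{The structure of Hopf algebras with a projection},
J. Algebra \textbf{92} (1985).

\bibitem[Sch00]{Sch00}
P.~Schauenburg,
\emph{The structure of Hopf algebras with a weak projection},
Algebr. Represent. Theory \textbf{3} (2000).

\end{thebibliography}

\end{document}
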